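\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,esint}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\HH{{\mathcal H}}
\def\gg{{\mathfrak g}}
\def\eps{{\varepsilon}}
\def\elow{e_{\rm low}}
\def\<{\langle}
\def\>{\rangle}
\def\qed{\hfill$\Box$\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\pr}{pr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\begin{document}
\title{Higher order gauge invariant functionals\\ in supercritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We remove the restriction $\dim M\le 2n$ from the variational theory of the
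higher order Yang-Mills functionals $Y_n$ and $Z_n$, $n\ge3$, of Gastel and
Scheven. For every principal bundle with compact structure group over a closed
manifold of dimension $m>2n$, both functionals have a minimizer which is regular
outside a closed set of vanishing $\HH^{m-2n}$-measure. Its bundle agrees with
the given one over the $(2n-1)$-skeleton. For stationary points of $Z_n$, we
prove a small energy regularity theorem and a compactness theorem. None of these
results uses a monotonicity formula. For minimizers of $Z_3$, we show that the
singular set has dimension at most $m-7$, and that this bound is attained.
\end{abstract}

\section{Introduction}

Every gauge invariant curvature functional has a critical dimension, above which
a bound on the energy no longer provides good gauges. For the Yang-Mills
functional, this dimension is four. Up to there, minimizers exist by the work of
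Uhlenbeck \cite{Uh1} \cite{Uh2} and Sedlacek \cite{Se}. The regularity theory in
higher dimensions is built on Price's monotonicity formula \cite{Pr}. It includes
the compactness theorems of Nakajima \cite{Na} and Tian \cite{Ti}, and the
regularity theorems for stationary connections of Tao and Tian \cite{TT} and of
Meyer and Rivi\`ere \cite{MR}. Petrache and Rivi\`ere \cite{PR1} \cite{PR2} have
developed a variational setting that allows singular bundles, with partial
regularity in dimension five; see also Caniato and Rivi\`ere \cite{CR}.

Gastel and Scheven \cite{GS} approached higher dimensions by changing the
functional. They introduced
\[
  Y_n(A):=\int_M(|d_A^{*\wedge n-2}F_A|^2+|F_A|^n)\,dx,\qquad
  Z_n(A):=\int_M(|D_A^{n-2}F_A|^2+|F_A|^2)\,dx,
\]
where $d_A^{*\wedge n-2}=\cdots d_A^*d_Ad_A^*$ has $n-2$ factors and $D_A$ is the
full covariant derivative. The critical dimension is now $2n$. For
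$m:=\dim M<2n$, they found a minimizer on every bundle. For $m=2n$ and special
unitary structure group, they found one with prescribed Chern classes
$c_1,\ldots,c_{n-1}$. Kelleher's results on related gradient flows \cite{Ke} also
concern subcritical and critical dimensions. Thus the order of the functional
has to grow with the dimension. We are not aware of an existence or regularity
theorem for $n\ge3$ and $m>2n$. There are three obstacles.
\begin{enumerate}\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Uhlenbeck's gauge theorem does not apply, even on balls of small energy.
The regularity proof of \cite{GS} starts from a Coulomb gauge of class
$W^{n-1,2}$. Without a gauge, it is not even clear how to write down variations
of bounded energy.
\item We have no monotonicity formula of general order that would pass smallness
of the energy from one scale to the next. The same difficulty is familiar from
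polyharmonic maps, cf.\ \cite{AP}.
\item Comparison arguments meet topological obstructions. Gastel \cite{Ga} proved
partial regularity for minimizing polyharmonic maps of order $n$ without
monotonicity, provided that the target is $(2n-1)$-connected. For connections,
the role of the target is played by $BG$, which has this property only if $G$ is
trivial.
\end{enumerate}

We overcome all three. {\em In every dimension $m>2n$, for every compact structure
group and every prescribed bundle, $Y_n$ and $Z_n$ have minimizers that are
regular outside a closed set $S$ with $\HH^{m-2n}(S)=0$.} The minimization is among all
connections with such singular sets whose bundle agrees with the prescribed one
over the $(2n-1)$-skeleton. In particular, $c_1,\ldots,c_{n-1}$ are preserved.
Here and below, {\em regular\/} means $C^\infty$, with one exception. For odd $n$,
the function $|F|^n$ is not smooth at $F=0$, and for $Y_n$ regular then means
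$C^{3n-5}$.

The results are arranged as follows.
\begin{description}
\item[Section~\ref{sec:frames}.] {\em Frames instead of gauges.} We construct
almost orthonormal frames with $n$ controlled covariant derivatives. They may
degenerate on a set of small capacity. This deals with (1), see
Lemma~\ref{frames}.
\item[Section~\ref{sec:cut}.] {\em A Caccioppoli inequality for almost
minimizers.} Energy carried only by the highest derivative can be cut out, at the
price of new singularities of codimension $2n+1$. This deals with (3), and with
(2) for minimizers.
\item[Section~\ref{sec:stat}.] {\em A Caccioppoli inequality for stationary
points of $Z_n$.} Monotonicity is replaced by an estimate of $L\log L$ type. The
scaled energy may grow at small scales, but only at points that carry a small
part of the energy.
\item[Section~\ref{sec:reg}.] {\em Small energy regularity.} A stationary point of
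$Z_n$ whose scaled energy is small on a single ball extends smoothly, together
with its bundle, over the concentric ball of half the radius
(Theorem~\ref{thm:eps}). Sequences of critical points with bounded energy
subconverge outside a closed set of finite $\HH^{m-2n}$-measure
(Corollary~\ref{cor:comp}).
\item[Section~\ref{sec:ex}.] {\em Existence of minimizers in all dimensions.} The
precise statement is Theorem~\ref{thm:ex}.
\item[Section~\ref{sec:three}.] {\em The optimal bound for $Z_3$.} Minimizers have
singular sets of dimension at most $m-7$. Equality occurs on $\R P^m$, for every
metric (Theorem~\ref{thm:three}).
\end{description}
Two questions are left open. We do not treat stationary points of $Y_n$ that are
not minimizing. And we do not know whether the bound $m-2n-1$ for the dimension of
the singular set holds for any of the functionals other than $Z_3$.

\section{Basics}

\subsection{Admissible connections and their type}

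We fix $n\ge3$, a closed Riemannian manifold $M$ of dimension $m>2n$, and a
compact Lie group $G\subset O(N)$ with an invariant inner product on its Lie
algebra $\gg$. We abbreviate
\[
  q:=n-2,\qquad k:=m-2n.
\]
The symbol $\#$ denotes multilinear expressions with smooth bounded coefficients.
Let
\[
  e_0(A):=\sum_{j=0}^q|D_A^jF_A|^2,\quad
  \elow(A):=\sum_{j=0}^{q-1}|D_A^jF_A|^2,\quad
  f_A:=\sum_{j=0}^q|D_A^jF_A|^{1/(j+2)}.
\]
The letter $E$ stands for either functional. We put $e:=e_0$ if $E=Z_n$, and
$e:=e_0+f_A^{2n}$ if $E=Y_n$.

Let $U\subset M$ be open. A smooth connection $A$ on a principal $G$-bundle $P$
over $U\setminus S$ is called {\em admissible on $U$\/} if $S$ is relatively
closed, $\HH^k(S)=0$, and $e(A)\in L^1(U)$. Both $S$ and $P$ are part of the data.

A function that is smooth outside a closed $\HH^{m-1}$-null set, and integrable
together with its gradient, belongs to $W^{1,1}$. By Kato's inequality
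$|D|v||\le|D_Av|$, we therefore have $|D_A^jF_A|\in W^{1,2}$ for $j<q$. We also
recall that if $\HH^{m-c}(S)=0$, there are locally cutoff functions that vanish
near $S$, tend to $1$ a.e., and whose gradients tend to $0$ in $L^c$.

Let $\varphi_a$, with $a$ in a ball of some $\R^J$, be a smooth family of
diffeomorphisms such that $\varphi_0=\mathrm{id}$ and $a\mapsto\varphi_a(x)$ is a
submersion for all $x$. On $M$ it is obtained by composing flows. On $\R^m$ we use
translations.

\begin{lemma}\label{generic}
Let $S$ be closed with $\HH^{m-c}(S)=0$, and let $\Phi$ be a smooth map defined
on a $d$-manifold. For almost all $a$, the set $(\varphi_a\circ\Phi)^{-1}(S)$ is
empty if $d\le c$, and $\HH^{d-c}$-null if $d>c$.
\end{lemma}

{\bf Proof.} The preimage of $S$ under the submersion
$(x,a)\mapsto\varphi_a(\Phi(x))$ is $\HH^{d+J-c}$-null. Project it to the
$a$-variable, using Eilenberg's inequality \cite[2.10.25]{Fe} if $d>c$.\qed

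Hence maps from finite complexes of dimension $\le2n-1$, and homotopies between
them, can be moved off the set $S$ of an admissible connection on $M$. Let $K$ be
the $(2n-1)$-skeleton of a fixed smooth triangulation. The {\em type\/} of $A$ is
the isomorphism class of $\iota^*P$, where $\iota:K\to M\setminus S$ is any map
homotopic in $M$ to the inclusion. This is the analogue of White's homotopy type
of a Sobolev map \cite{Wh}. The type determines all characteristic classes of
degree $\le2n-2$ as classes on $M$. It does not change if $A$ is modified inside a
small ball, because $\iota$ can be chosen to avoid that ball.

\subsection{Rescaled balls}

All radii are at most some small $r_0$, which will be decreased finitely many
times. To {\em rescale\/} $B_r(x)$ means to dilate normal coordinates so that the
ball becomes $B_1\subset\R^m$. The resulting metrics $\gamma$ are precompact in
$C^\infty$ and tend to the Euclidean metric as $r\to0$. Up to a factor $r^k$, the
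functional $Y_n$ keeps its form, and $Z_n$ becomes
$\int(|D_A^qF_A|^2+\kappa|F_A|^2)$ with $\kappa=r^{2q}$. Replacing $\gamma$ by the
Euclidean metric changes $e_0$, $\elow$ and $e$ by bounded factors. The integrals
of $e$ and $|F_A|^2$ over the rescaled ball are
\begin{align*}
  \Theta_A(x,r)&:=\sum_{j=0}^qr^{2j+4-m}\int_{B_r(x)}|D_A^jF_A|^2
  \quad\Big(\!+r^{-k}\int_{B_r(x)}f_A^{2n}\ \mbox{ if }E=Y_n\Big),\\
  L_A(x,r)&:=r^{4-m}\int_{B_r(x)}|F_A|^2.
\end{align*}

Suppose that $g_j\ge0$ satisfy $|Dg_j|\le g_{j+1}$, and let
$\ell_j(r):=r^{j+2}(\fint_{B_r(x)}g_j^p)^{1/p}$. Poincar\'e's inequality gives
\begin{equation}\label{rec}
  \ell_j(r/2)\le\tfrac14\ell_j(r)+C\ell_{j+1}(r).
\end{equation}

Next, let $\Phi$ satisfy $|D^l\Phi|\le\eta^{1-l}\omega^l$ for $1\le l\le n-1$,
with a number $\eta\le1$ and a function $\omega\ge1$. The chain rule gives
\begin{equation}\label{chain}
  |D^j_{\Phi^*A}F_{\Phi^*A}|\le C\omega^{j+2}\sum_{i\le j}\eta^{i-j}|D_A^iF_A|\circ\Phi.
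\end{equation}
Since $t^a\le\nu t^b+C_\nu t^2$ for $2\le a<b$ and $\nu>0$, this implies
\begin{equation}\label{pull}
  e(\Phi^*A)\le C\omega^{2n}\big(e(A)+C_\eta\elow(A)\big)\circ\Phi,
\end{equation}
where $C$ does not depend on $\eta$.

\subsection{Interpolation and coercivity}

Let $v$ be a smooth tensor with values in an associated bundle, and let $\xi\ge0$
have compact support. For $p\ge2$, integration by parts yields
\begin{align}\label{ibp}
  \int\xi|D_A^jv|^p&\le C\int\xi|D_A^{j-1}v||D_A^jv|^{p-2}|D_A^{j+1}v|
  +C\int|D\xi||D_A^{j-1}v||D_A^jv|^{p-1}.
\end{align}
We combine this with the elementary fact that, for positive numbers,
\begin{equation}\label{logc}
  x_j^2\le Cx_{j-1}x_{j+1}\ \ (0<j<l)\qquad\Longrightarrow\qquad
  x_j\le C'x_0^{1-j/l}x_l^{j/l}.
\end{equation}

Consider two quadratic forms in $D_A^lv$, formed by contractions, that have the
same symbol. Their difference has the form
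\begin{equation}\label{gard}
  \Div(D_A^lv\#D_A^{l-1}v)+\hat F\#D_A^{l-1}v\#D_A^{l-1}v
  +\sum_{a+b=l-2}D_A^lv\#D_A^a\hat F\#D_A^bv,
\end{equation}
where $\hat F$ stands for $F_A$ or the Riemann tensor. Indeed, permuting the
derivatives within one factor produces the last sum. Exchanging the outer
derivatives of the two factors produces the first two terms, because
\[
  \<D_iy,D_jz\>-\<D_jy,D_iz\>=\partial_i\<y,D_jz\>-\partial_j\<y,D_iz\>-\<y,[D_i,D_j]z\>.
\]
These two operations symmetrize the coefficients in all $2l$ derivative indices.

The next lemma localizes \cite[Thm.~3.1]{GS} and extends it to admissible
connections.

\begin{lemma}\label{coerc}
Let $A$ be admissible on a rescaled ball. For $\rho\le\frac12$ and $\nu>0$,
\[
  \int_{B_\rho}e(A)\le CE(A;B_{2\rho})+\int_{B_1}\big(\nu e(A)+C_{\nu,\rho}\elow(A)\big).
\]
If $A$ is admissible on $M$, then $\int_Me(A)\le C(E(A)+1)$.
\end{lemma}

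{\bf Proof.} The first claim is trivial for $Z_n$. For $Y_n$, take a
$B_\rho$-$B_{2\rho}$-cutoff function $\xi$ and put
$X_j:=\int\xi|D_A^jF_A|^{2n/(j+2)}$. Let $R$ be the last integral in the claim. We
may integrate by parts across $S$, since a cutoff function $\zeta$ around $S$ only
adds terms bounded by $\int|D\zeta|f_A^{2n-1}$. By Young's inequality, all terms
containing $D\xi$ or the Riemann tensor are bounded by $CR$.

By \eqref{ibp} and H\"older's inequality, \eqref{logc} applies to
$x_j=(X_j+R)^{(j+2)/2n}$. Hence $X_j\le\nu'X_q+C_{\nu'}(X_0+R)$ for $j<q$ and any
$\nu'>0$. On $2$-forms, $|d_A^{*\wedge q}v|^2+|D_A^{q-1}d_Av|^2$ has the same
symbol as $|D_A^qv|^2$. So \eqref{gard} and Bianchi's identity give
\[
  X_q\le\int\xi|d_A^{*\wedge q}F_A|^2+\tfrac12X_q+C\sum_{j<q}X_j+CR.
\]
The first claim follows. On $M$, we take $\xi=1$ and use in addition
$\int\elow\le\nu'\int e_0+C_{\nu'}\int|F_A|^2$. This comes from \eqref{ibp} with
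$p=2$, which is valid since $\<D_A^{j-1}F_A,D_A^jF_A\>\in W^{1,1}$ for $j<q$.\qed

\section{Gauges and frames}\label{sec:frames}

\subsection{Radial gauges}

A {\em weak connection\/} on a ball is a $\gg$-valued $1$-form $A\in L^2$ for
which the distributions $F_A=dA+A\wedge A$ and, inductively, $D_A^jF_A$ with
$j\le q$ belong to $L^2$. These quantities transform as usual under gauge changes
of class $W^{1,2}$.

An {\em almost smooth gauge\/} of an admissible connection is a smooth
trivialization outside a closed $\HH^{k+1}$-null set in which $A\in L^2$. Since
$k+1<m-2$, that set can be removed by cutoff functions converging in $W^{1,2}$.
Thus $A$ is a weak connection in such a gauge. As in \cite{TT}, we use radial
gauges with a generic center.

\begin{lemma}\label{radial}
Let $2\le p<\infty$.

(i) An admissible connection on $B_1$ has an almost smooth gauge with
$\|A\|_{L^p}\le C\|F_A\|_{L^p}$.

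(ii) For a weak connection $A$ on $B_2$, there is $u\in W^{1,2}(B_1,G)$ with
$\|u^*A\|_{L^p(B_1)}\le C\|F_A\|_{L^p(B_1)}$.

(iii) Let $A_i$ be admissible on rescaled balls, with
$\int_{B_1}e_0(A_i)\le\eps_i^2$ and $\eps_i\to\eps\in[0,\infty)$. Along a
subsequence, there are almost smooth gauges in which $\|A_i\|_{L^2}\le C\eps_i$,
$A_i/\eps_i\to a$ in $L^2$, and
\[
  \eps_i^{-1}D^j_{A_i}F_{A_i}\to D^j_{\eps a}(da+\eps a\wedge a),
\]
strongly in $L^2$ for $j<q$ and weakly for $j=q$. If
$\|F_{A_i}\|_{L^2}=o(\eps_i)$, then $a=0$, and hence
$\int(|A_i|^2+\elow(A_i))=o(\eps_i^2)$.
\end{lemma}

{\bf Proof.} Let $J_yg(x):=\int_0^1g(y+t(x-y))\,dt$. Integrating first in $x$ for
$t\ge\frac12$, and first in $y$ otherwise, we find
\begin{equation}\label{Jy}
  \int_{B_1}\|J_yg\|_{L^p}^p\,dy\le C\|g\|_{L^p}^p\qquad(1\le p<\infty).
\end{equation}
For $y\notin S$, parallel transport along rays from $y$ trivializes the bundle
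outside the shadow of $S$, which is closed and $\HH^{k+1}$-null. In this gauge,
\begin{equation}\label{radf}
  A(x)=\int_0^1t\,F_A(y+t(x-y))(x-y,\cdot)\,dt,\qquad|A|\le CJ_y|F_A|.
\end{equation}
This proves (i).

For (ii), let $A^\nu$ be mollifications of $A$. Then $A^\nu\to A$ in $L^2(B_1)$
and $F_{A^\nu}\to F_A$ in $L^1(B_1)$. By \eqref{Jy}, we can choose a subsequence
and $y$ such that $J_y|F_{A^\nu}|\to J_y|F_A|$ in $L^1$ and
$\|J_y|F_A|\|_{L^p}\le C\|F_A\|_{L^p}$. The gauge changes $u^\nu$ to the radial
gauges have equi-integrable gradients. A weak $W^{1,1}$-limit $u$ satisfies
$|u^*A|\le CJ_y|F_A|$, and hence $u\in W^{1,2}$.

In (iii), the functions $|D^j_{A_i}F_{A_i}|/\eps_i$ with $j<q$ are bounded in
$W^{1,2}$. We may therefore assume $|F_{A_i}|\le\eps_ig$ with $\|g\|_{L^2}\le C$.
Choose $y$ outside all the singular sets, with $\|J_yg\|_{L^2}\le C$. In the
radial gauges, the tensors $D^j_{A_i}F_{A_i}/\eps_i$ with $j<q$ are bounded in
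$W^{1,1}\cap L^{2m/(m-2)}$. They subconverge in $L^2$ and a.e. Dominated
convergence in \eqref{radf} gives $A_i/\eps_i\to a$ in $L^2$, with $a=0$ if
$F_{A_i}/\eps_i\to0$. Now we pass to the limit in the formulae defining $F_{A_i}$
and its covariant derivatives.\qed

\subsection{Frames}

Radial gauges have no useful higher derivatives. To gain them, we give up
orthonormality. A {\em frame\/} is an $N$-tuple of sections of $P\times_G\R^N$. In
a gauge, it is a matrix valued function $s$, and $D_As=Ds+As$. The function
$\dist(s,G)$ does not depend on the gauge, and its gradient is bounded by
$|D_As|$. Derivatives of frames are taken with the Euclidean metric.

\begin{lemma}\label{frames}
Let $A$ be admissible on $B_1$ and given in an almost smooth gauge, with
$\int_{B_1}(e_0(A)+|A|^2)\le\eps^2$. Let $T\ge1$. Then there are frames $s,\hat s$
and a function $V$, all smooth on $B_{1/2}\setminus S$, with the following
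properties on $B_{1/2}$.

(a) $s=0$ near $S$, $|s|\le C$, $\|s-1\|_{L^2}\le C\eps$, and
\[
  \sum_{l=1}^n\int|D_A^ls|^{2n/l}+\int_{\spt s}f_A^{2n}\le C_T\eps^2.
\]
(b) $\|V\|_{W^{n,2}}\le C\eps$, and with $\sigma:=2^{3-n}$,
\[
  \int_{\{V<T\}}\Big(|s-1|^2+\sum_{l=1}^{n-1}|D_A^ls|^2\Big)
  \le C_T\,\eps^{2-\sigma}\|A\|_{L^2}^\sigma.
\]
(c) $s=\hat s$ on $\{V<T\}$, $\|D_A\hat s\|_{L^2}\le C\eps$, and
$|\hat s|+|D_A^*D_A\hat s|\le C$ in the weak sense. Moreover
\[
  V(x)\le C\eps+C\int_{B_1}|x-y|^{n-m}e_0(A)^{1/2}\,dy+V'(x),
\]
where $\|V'\|_{L^2}$ can be made as small as we wish.
\end{lemma}

{\bf Proof.} {\bf Step 1: Passing to a torus.} Let $\T:=\R^m/4\Z^m$, and let
$\Psi:\T\to B_{7/8}$ be smooth and equal to the identity on $B_{3/4}$. For
$|a|<\frac18$, put $\Psi_a(x):=\Psi(x-a)+a$. Then
$\iint g\circ\Psi_a\,dx\,da\le C\int_{B_1}g$ for $g\ge0$. By Lemma~\ref{generic}
and \eqref{pull}, there is an $a$ for which the exceptional sets of $\Psi_a^*A$
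are still null, and $\int e_0$ and $\int|A|^2$ grow at most by a constant factor.
Since $\Psi_a$ is the identity on $B_{5/8}$, we may assume that $A$ is defined on
$\T$.

{\bf Step 2: Smoothing the gauge.} Let $\Delta_A$ be the Friedrichs extension of
$D_A^*D_A$ on $\T\setminus S$. Its form domain contains all bounded
$W^{1,2}$-functions. In particular it contains the frame $1$, for which $D_A1=A$.
Put $\hat s:=e^{-\Delta_A}1$. This frame is smooth outside $S$, and the spectral
theorem gives
\begin{equation}\label{spec}
  \|\hat s-1\|_{L^2}+\sum_{l=1}^n\|\Delta_A^{l/2}\hat s\|_{L^2}\le C\|A\|_{L^2}.
\end{equation}
The domination $|e^{-t\Delta_A}v|\le e^{t\Delta}|v|$ from \cite{HSU} shows
$|\hat s|+|\Delta_A\hat s|\le C$.

{\bf Step 3: The function $V$.} We use the method of truncating potentials, cf.\
\cite[Ch.~3]{AH}. Let $I_b$ be the convolution on $\T$ with a positive kernel that
is smooth outside $0$ and equals $|x|^{b-m}$ near $0$. Cover $S$ by finitely many
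balls of radii $r_i$ with $\sum r_i^k$ very small. Choose a smooth $h'\ge0$ that
exceeds $CTr_i^{-n}$ on the $i$th ball, with $\|h'\|_{L^2}^2\le CT^2\sum r_i^k$.
Let
\[
  h:=(e_0(A)+\eps^2)^{1/2}+h',\qquad V:=I_nh,\qquad V':=I_nh'.
\]
Then $V>4T$ near $S$, and $V$ has the properties stated in (b) and (c).

We have $|D^lV|\le CI_{n-l}h$ for $l<n$. Iterating Kato's inequality gives
$|D_A^jF_A|\le CI_{q-j}h$ for $j<q$. Let ${\cal M}$ be the maximal operator.
Optimizing $\rho$ in $I_bh\le C\rho^b{\cal M}h+C\rho^{b-n}V$, we get Hedberg's
inequality $I_bh\le C({\cal M}h)^{1-b/n}V^{b/n}$. Therefore
\begin{equation}\label{hedb}
  \int_{\{V\le4T\}}\Big(f_A^{2n}+\sum_{l=1}^n|D^lV|^{2n/l}\Big)\le C_T\eps^2.
\end{equation}

{\bf Step 4: Estimates for the derivatives.} Fix a smooth $\zeta:\R\to[0,1]$ that
is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $\chi:=\zeta(V/2T)$, let
\[
  X_l:=\int\chi^{2n}|D_A^l\hat s|^{2n/l},\qquad X:=\sum_{l=1}^nX_l,\qquad
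  R:=\eps^2+\eps^{1/n}X^{1-1/2n}.
\]
These are finite since $\chi$ vanishes near $S$. We use \eqref{ibp} and
\eqref{gard} with the weight $\chi^{2n}$. By H\"older's inequality and
\eqref{hedb}, each term containing $D\chi$ or the curvature is at most $C_TR$.
Hence \eqref{logc} applies to $x_0=1$ and $x_l=(X_l+R)^{l/2n}$, and gives
$X\le C_T(X_n+R)$. Now compare $|D_A^n\hat s|^2$ with
$|\Delta_A^{n/2}\hat s|^2$ or $|D_A\Delta_A^{(n-1)/2}\hat s|^2$, according to the
parity of $n$. By \eqref{gard} and \eqref{spec}, $X_n\le C_TR$. It follows that
$X\le C_T\eps^2$. With \eqref{hedb}, this proves (a) for
\[
  s:=\zeta(V/T)\,\hat s.
\]

Finally, let $\chi:=\zeta(V/T)$ and $y_l:=\|\chi D_A^l\hat s\|_{L^2}$. For $l<n$,
the function
$|D\chi|^2|D_A^l\hat s|^2\le|D\chi|^{2n/(n-l)}+|D_A^l\hat s|^{2n/l}$ has integral
at most $C_T\eps^2$ over $\spt\chi$. So \eqref{ibp} gives
\[
  y_l^2\le C_T\,y_{l-1}(y_{l+1}+\eps)\qquad(1<l<n).
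\]
We know $y_1\le C\|A\|_{L^2}$ and $y_n\le C_T\eps$. Applying \eqref{logc} to
$y_l+\eps$, we get $y_l\le C_T\eps$ for all $l$. Then
$y_l^2\le C_T\eps y_{l-1}$, and (b) follows.\qed

\subsection{Variations}

Let $\eps\le1$ and $T=1$ in Lemma~\ref{frames}. Let $\pr$ be the orthogonal
projection of matrices onto $\gg$, which commutes with conjugation by $G$. For
$\psi\in C_c^\infty(B_{1/2},\wedge^1\R^m\otimes\gg)$, we define
\begin{equation}\label{alpha}
  \alpha:=\pr(s\psi s^{\sf T}).
\end{equation}
This is a smooth $1$-form with values in the adjoint bundle, and it vanishes near
$S$. Put $w:=1+f_A+\sum_{l=1}^{n-1}|D_A^ls|^{1/l}$. Then
$\|w\|_{L^{2n}(\spt s)}\le C$ and $|D_A^l\alpha|\le C_\psi w^l$ for $l<n$. For
$j\le q$ and $|t|\le1$,
\begin{equation}\label{expand}
  D^j_{A+t\alpha}F_{A+t\alpha}=D_A^jF_A
  +t\Big(D_A^jd_A\alpha+\sum_{a+b=j-1}D_A^a\alpha\#D_A^bF_A\Big)+O(t^2w^j).
\end{equation}
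Writing $E_A'$ for the first variation, we infer
\begin{equation}\label{taylor}
  E(A+t\alpha)\le E(A)+tE'_A(\alpha)+C_\psi t^2.
\end{equation}
The coefficient of $t$ in \eqref{expand} has the form
\begin{equation}\label{bl}
  D^jd\psi+\sum_{l\le j+1}b_{jl}\#D^l\psi.
\end{equation}
Here the $b_{jl}$ are polynomials in the $D_A^is$ with $i<n$ and the $D_A^iF_A$
with $i<q$. By Lemma~\ref{frames}(a), they are bounded in $L^{2n/(n-1)}$, and
their norms in this space tend to $0$ as $\eps\to0$.

\section{A Caccioppoli inequality for almost minimizers}\label{sec:cut}

We fix $\vartheta:=1/(20\sqrt m)$. The following lemma plays the role of Luckhaus'
lemma \cite{Lu}. Its proof uses the averaging over translations from the opening
technique of Brezis and Li \cite{BL}, and a singular retraction similar to those
of Bousquet, Ponce and Van Schaftingen \cite{BPS}.

\begin{lemma}\label{cut}
Let $A_i$ be admissible on rescaled balls, with
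$\int_{B_1}e(A_i)\le\eps_i^2\le\Lambda$ and $\|F_{A_i}\|_{L^2}=o(\eps_i)$. Let
$\nu>0$. Along a subsequence, there are admissible connections $A_i'$ that agree
with $A_i$ outside $B_{1/2}$ and satisfy
\[
  E(A_i';B_1)\le E(A_i;B_1\setminus B_{2\vartheta})+\nu\eps_i^2.
\]
\end{lemma}

{\bf Proof.} We drop the index $i$ and use the gauges of Lemma~\ref{radial}(iii).
Thus $\int(|A|^2+\elow(A))=o(\eps^2)$. Fix a small $\eta>0$. For a cube
$Q=[-b,b]^m$, let $W_j:=\{x:||x|_\infty-b|<j\eta\}$. Along a subsequence, we can
fix $b\in\eta\Z\cap[4\vartheta,8\vartheta]$ such that
\begin{equation}\label{layer}
  \int_{W_{10}}e(A)\le C\eta\eps^2.
\end{equation}

{\bf Step 1: A singular map.} Let $\Sigma$ be the set of points of $\partial Q$
having at least $2n$ coordinates in $\eta(\Z+\frac12)$. It lies in finitely many
planes of codimension $2n+1$. Let $d\le\eta$ be a smooth function on
$\R^m\setminus\Sigma$ that is comparable to $\min\{\eta,\dist(\cdot,\Sigma)\}$
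and satisfies $|D^ld|\le Cd^{1-l}$. Put $\omega:=C\eta/d$. The mean value of
$\omega^{2n}$ over any cube of side $\eta$ is bounded independently of $\eta$. For
a small $c=c(m)>0$, let
\[
  O:=\{x\notin\Sigma:\dist(x,\partial Q)<2c\,d(x)\}.
\]
A point of $O$ has fewer than $2n$ coordinates within distance $c\,d(x)$ of
$\eta(\Z+\frac12)$. Otherwise, projecting it to $\partial Q$ and rounding those
coordinates would give a point of $\Sigma$ at distance at most $Cc\,d(x)$.

Choose a smooth $\beta:\R\to[0,1]$ that is $0$ on $(-\infty,-1]$ and $1$ on
$[1,\infty)$. Define $\Pi:\R^m\setminus\Sigma\to\R^m$ by
\[
  \Pi_j(x):=\eta z+\eta\,\beta\Big(\frac{x_j-\eta(z+\frac12)}{c\,d(x)}\Big)
  \qquad\mbox{if }\eta z\le x_j\le\eta(z+1),\ z\in\Z.
\]
This map is smooth and moves each coordinate by at most $\eta$. It takes $O$ into
the union $K_0$ of those closed $(2n-1)$-faces of the grid $\eta\Z^m$ that meet
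$W_2$. With a $W_1$-$W_2$-cutoff function $\xi$, let
$\Phi(x):=x+\xi(x)(\Pi(x)-x)$. Let $t(x)$ be the mollification of the indicator
function of $\R^m\setminus Q$, at the point $x$ and with radius $c\,d(x)$. Then
\[
  |D^l\Phi|\le\eta^{1-l}\omega^l,\qquad|D^lt|\le\eta^{-l}\omega^l\qquad(1\le l\le n-1).
\]
For $a\in[0,\eta]^m$, put $\Phi_a(x):=\Phi(x-a)+a$, and let $t_a$, $\omega_a$ be
the translates of $t$, $\omega$. We give the set of all $a$ the uniform
probability measure. Fubini's theorem shows that, for $g\ge0$,
\begin{equation}\label{fub}
  \fint\int_{W_2+a}\omega_a^{2n}\,g\circ\Phi_a\,dx\,da\le C\int_{W_{10}}g.
\end{equation}

{\bf Step 2: A gauge on the skeleton.} Let $\lambda$ be the image of
$\omega^{2n}dx|_O$ under $\Phi$. It is a finite measure on $K_0$. Denote its
translate by $\lambda_a$. We apply Lemma~\ref{frames}, and claim that for
$T=T(\eta,\Lambda)$ large, with probability at least $\frac34$, the set $K_0+a$
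avoids $S$ and
\begin{equation}\label{skel}
  \sup_{K_0+a}\dist(s,G)=o(1),\quad
  \sum_{l=1}^{n-1}\|D_A^ls\|_{L^{2n/l}(\lambda_a)}=o(\eps),\quad
  \|f_A\|_{L^{2n}(\lambda_a)}=O(1).
\end{equation}
Let $\tau$ be one of the finitely many faces of $K_0$, and let $\hat\tau$ be the
concentric cube in the same plane with side $3\eta$. Split $a=a'+a''$ into its
tangential and normal parts. Since $W^{n,2}(\hat\tau)\subset C^0$, we can choose
$T$ so that, with probability at least $\frac9{10}$, all the sets $\hat\tau+a''$
lie in $\{V<T\}\setminus S$.

On such a set, the inequalities of Kato and Sobolev bound the $L^{p_l}$-norm of
$D_A^ls$ by the $L^2$-norms of $D_A^ls,\ldots,D_A^ns$, where
\[
  p_l=\frac{4n-2}{2l-1}>\frac{2n}l\qquad(1\le l<n).
\]
In the quadratic mean over these $a''$, the $L^2$-norms are $O(\eps)$ for $l=n$
and $o(\eps)$ for $l<n$, by Lemma~\ref{frames}(a),(b). By interpolation,
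$\|D_A^ls\|_{L^{2n/l}(\hat\tau+a'')}=o(\eps)$ in probability. Morrey's embedding
gives the first part of \eqref{skel}. The second part follows from
\[
  \fint\int_\tau g(y+a)\,d\lambda(y)\,da'\le C_\eta\int_{\hat\tau+a''}g
  \qquad(g\ge0).
\]
For the third part, use \eqref{fub} with $g=f_A^{2n}$ on $\spt s$ and $g=0$
elsewhere.

{\bf Step 3: The comparison connection.} By \eqref{skel}, the nearest point
projection of $s$ onto $G$ is a smooth gauge near $K_0+a$. Let $\Omega$ be the
connection form in this gauge. The projection commutes with left multiplication
by $G$. Hence $|D_\Omega^l\Omega|$ is bounded by a sum of products of factors
$|D_A^is|$, $i\ge1$, of total order $l+1$.

Take the bundle $\Phi_a^*P$ over $((\R^m\setminus Q)\cup O)+a$, and the trivial
bundle over $({\rm int}\,Q\cup O)+a$. Glue them over $O+a$ by the pull-back of the
gauge just found. Let $A'$ be $t_a\Phi_a^*\Omega$ on $O+a$. Elsewhere, let it be
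$\Phi_a^*A$ on the first piece and trivial on the second. This connection is
smooth outside $(\Sigma+a)\cup\Phi_a^{-1}(S)$, which is closed and, for almost all
$a$, $\HH^k$-null. It equals $A$ outside the layer $W_2+a$, and it is flat in the
region enclosed by the layer, which contains $B_{2\vartheta}$.

For any connection form $\Omega$, we have
\[
  F_{t\Omega}=tF_\Omega+dt\wedge\Omega+(t^2-t)\Omega\wedge\Omega,\qquad
  D_{t\Omega}=D_\Omega+(t-1)[\Omega,\cdot\,].
\]
So on $O+a$, the bound \eqref{chain} holds for $A'$ with the additional term
\[
  C_\eta\omega_a^{j+2}\sum_{l=1}^{j+1}\big(|D_A^ls|w^{j+2-l}\big)\circ\Phi_a,
  \qquad w:=1+f_A+\sum_{l=1}^{n-1}|D_A^ls|^{1/l}.
\]
Since $|D_A^ls|\le w^l$, its contribution to $\int e(A')$ is at most
\[
  C_\eta\sum_{l=1}^{n-1}\int|D_A^ls|^2w^{2(n-l)}\,d\lambda_a.
\]
This is $o(\eps^2)$ by H\"older's inequality and \eqref{skel}. The other terms are
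estimated by \eqref{pull}, \eqref{fub} and \eqref{layer}. For a suitable $a$, we
obtain
\[
  \int_{W_2+a}e(A')\le C\eta\eps^2+o(\eps^2),
\]
with $C$ independent of $\eta$. Choosing $\eta$ small completes the proof.\qed

We call an admissible connection $A$ {\em $\delta$-minimal\/} on $B_r(x)$ if
\[
  E(A;B_r(x))\le E(A';B_r(x))+\delta r^k
\]
for all admissible $A'$ that agree with $A$ outside a compact subset of the ball.

\begin{proposition}\label{cacc1}
For all $\nu,\Lambda>0$, there is a constant $C$ such that every $\delta$-minimal
connection on $B_r(x)$ with $\Theta_A(x,r)\le\Lambda$ satisfies
\begin{equation}\label{cacc}
  \Theta_A(x,\vartheta r)\le\nu\Theta_A(x,r)+C(L_A(x,r)+\delta).
\end{equation}
\end{proposition}

{\bf Proof.} Take counterexamples for $C=i$ and rescale them. With
$\eps_i^2:=\int_{B_1}e(A_i)$, we have
$\|F_{A_i}\|_{L^2}^2+\delta_i=o(\eps_i^2)$. By Lemma~\ref{cut},
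$E(A_i;B_{2\vartheta})=o(\eps_i^2)$ along a subsequence. Lemmas~\ref{coerc} and
\ref{radial}(iii) give $\int_{B_\vartheta}e(A_i)=o(\eps_i^2)$, a
contradiction.\qed

\section{A Caccioppoli inequality for stationary connections}\label{sec:stat}

In this section, $E=Z_n$. An admissible connection is {\em stationary\/} if it
solves the Euler-Lagrange equation of $Z_n$ outside $S$, and if
$\frac d{dt}|_{t=0}Z_n(\phi_t^*A)=0$ for the flow $\phi_t$ of every smooth vector
field $X$ with compact support. Smooth critical points are stationary, because this
variation equals $i_XF_A$ up to gauge.

\begin{proposition}\label{cacc2}
For every $\nu>0$, there are $\eps_1,r_1,C>0$ such that \eqref{cacc} holds with
$\delta=0$ whenever $A$ is stationary on $B_r(x)$, $r\le r_1$, and
$\Theta_A(x,r)\le\eps_1$.
\end{proposition}

{\bf Proof.} Otherwise there is a sequence of rescaled counterexamples, whose
index we suppress, with
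\[
  \eps^2:=\int_{B_1}e_0(A)\to0,\qquad\|F_A\|_{L^2}=o(\eps),\qquad\kappa\to0,
\]
and with metrics tending to the Euclidean one. By Lemma~\ref{radial}(iii),
$\int\elow(A)=o(\eps^2)$. We write $H:=D_A^qF_A$ and $\mu:=|H|^2dx$. It suffices
to show $\mu(B_{1/4})=o(\eps^2)$.

Let $p:=\frac{2m}{m+1}$. Its conjugate exponent $p'=\frac{2m}{m-1}$ is also its
Sobolev exponent. Define $\ell_j(x,r)$ as in \eqref{rec} with $g_j=|D_A^jF_A|$,
and put $\ell:=\sum_{j\le q}\ell_j$. For $j<q$, Sobolev's inequality gives
\begin{equation}\label{mj}
  m_j(x,r):=\Big(\fint_{B_r(x)}|D_A^jF_A|^{p'}\Big)^{1/p'}\le Cr^{-j-2}\ell(x,r).
\end{equation}

{\bf Step 1: A differential inequality.} Pulling back $A$ has the same effect on
the energy as pushing forward the metric. Hence stationarity means
\begin{equation}\label{stat}
  \int\big(|H|^2\Div X-\<{\cal N},DX\>\big)
  =\int\Big(\sum_{j<q}H\#D_A^jF_A\#D^{q+1-j}X+\kappa F_A\#F_A\#DX\Big).
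\end{equation}
Here ${\cal N}(v,v)$ is twice the sum, over the $n$ slots of $H$, of the squared
norm of $H$ with $v$ inserted in that slot. Thus ${\cal N}\ge0$, and its trace is
$2n|H|^2$.

Fix a smooth nonincreasing $\phi$ that is $1$ on $[0,\frac12]$ and $0$ on
$[1,\infty)$. For $x\in B_{1/4}$ and $r\le\frac14$, let $\rho:=\dist(\cdot,x)$ and
\[
  \theta(x,r):=e^{C_0r}r^{-k}\int\phi(\rho/r)\,d\mu.
\]
We insert $X=\phi(\rho/r)\rho\,\partial_\rho$. The left-hand side of \eqref{stat}
becomes
\[
  \int\Big(k\phi+\frac\rho r\phi'+O(r^2)\phi\Big)d\mu
  -\int\frac\rho r\phi'\,{\cal N}(\partial_\rho,\partial_\rho),
\]
and the last term is nonnegative. By \eqref{mj}, the right-hand side is at most
$Cr^k\ell(x,r)^2$. For $C_0$ large, we obtain
\begin{equation}\label{diff}
  r\,\partial_r\theta(x,r)\ge-C\ell(x,r)^2.
\end{equation}
The error is of the same order as $\theta$. What we gain is that it involves only
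an $L^p$-mean of $H$, with $p<2$.

{\bf Step 2: An estimate of $L\log L$ type.} Let
$\theta^*(x,r):=\eps^2+\sup_{r\le t\le1/4}\theta(x,t)$. This function is
nonincreasing in $r$, and $\theta^*(x,\frac14)\le C\eps^2$. By \eqref{diff},
\[
  \log\frac{\theta^*(x,0+)}{\eps^2}
  \le C+C\int_0^{1/4}\frac{\ell(x,r)^2}{\theta^*(x,r)}\frac{dr}r
  \le C+C\int_0^{1/4}\frac{\ell_q(x,r)^2}{\theta^*(x,r)}\frac{dr}r.
\]
For the second inequality, we have used that \eqref{rec} remains true for the
quotients $\ell_j/\sqrt{\theta^*}$. Consider the measure
\[
  d\Gamma:=\frac{r^{2n}}{\theta^*(x,r)}\,d\mu(x)\frac{dr}r
  \qquad\mbox{on }B_{1/4}\times(0,\tfrac14).
\]
If $x\in B_R(z)$ and $r\le R\le\frac1{16}$, then
$\theta^*(x,r)\ge\theta(x,4R)\ge cR^{-k}\mu(B_R(z))$. For larger $R$, we use
$\theta^*\ge\mu(B_1)$. In both cases,
\[
  \Gamma(B_R(z)\times(0,R))\le CR^m.
\]
For such measures, Carleson's embedding theorem \cite[Ch.~II, \S2]{St} states that
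$\int(\fint_{B_r(x)}g)^t\,d\Gamma\le C\int g^t$ for $g\ge0$ and $t>1$. We apply it
to $g=|H|^p$ and $t=2/p$, and arrive at
\begin{equation}\label{LlogL}
  \int_{B_{1/4}}\log\frac{\theta^*(x,0+)}{\eps^2}\,d\mu(x)\le C\eps^2.
\end{equation}
So the set ${\cal B}:=\{x\in B_{1/4}:\theta^*(x,0+)>\eps\}$ satisfies
\begin{equation}\label{bad}
  \mu({\cal B})\le C\eps^2/|\log\eps|=o(\eps^2).
\end{equation}
For $x\in B_{1/4}\setminus{\cal B}$, \eqref{rec} with exponent $2$ shows that
$\Theta_A(x,r)\le C\eps$ for all $r\le\frac18$.

{\bf Step 3: Approximation outside ${\cal B}$.} Let $h:=e_0(A)^{1/2}$, extended by
zero. Suppose $x\in B_{1/4}\setminus{\cal B}$, $r\le\frac18$, and
\begin{equation}\label{lam}
  \fint_{B_\rho(x)}h^p\le\lambda^p\qquad\mbox{for }r\le\rho\le\tfrac18.
\end{equation}
We claim that, in a suitable gauge on $B_{r/4}(x)$,
\begin{equation}\label{split}
  H=H'+H'',\qquad|H'|+r|DH'|\le C\lambda,\qquad\fint_{B_{r/4}(x)}|H''|\le o(1)\lambda,
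\end{equation}
where $o(1)$ is uniform in $x$, $r$ and $\lambda$.

First we check that
\begin{equation}\label{quad}
  r\,m_a(x,r)\,m_b(x,r)\le C\sqrt\eps\,\lambda\qquad\mbox{if }a+b=q-1.
\end{equation}
We have $m_j\le C\lambda$. Summing Poincar\'e's inequality over dyadic radii, with
downward induction on $j$, also gives
\[
  m_j(x,r)\le C\big(\rho^{q-j}\lambda+\sqrt\eps\,\rho^{-j-2}\big)
  \qquad(r\le\rho\le\tfrac18).
\]
Let $\rho^n=\sqrt\eps/\lambda$. If $r\le\rho\le\frac18$, then
$m_j\le C\sqrt\eps\rho^{-j-2}$. If $\rho<r$, we use $m_j\le C\sqrt\eps r^{-j-2}$.
If $\rho>\frac18$, we use $m_j\le C\lambda\le C\sqrt\eps$. Since $a+b+4=n+1$, each
case gives \eqref{quad}.

Now rescale $B_r(x)$, so that $\|H\|_{L^p}\le Cr^n\lambda$. By
Lemma~\ref{radial}(i), we choose a gauge in which $A\to0$ in $L^{2m/(m-2)}$. We
have three relations for $H$.
\begin{itemize}
\item $D_AH$ is symmetric in its first $q+1$ slots, up to terms
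$D_A^a\hat F\#D_A^bF_A$ with $a+b=q-1$.
\item The alternation of $H$ in its last three slots vanishes.
\item $E_A'(\alpha)=0$ for the forms \eqref{alpha}. By \eqref{bl}, this expresses
$\int\<H,D^qd\psi\>$ by terms $\int H\#b_{ql}\#D^l\psi$ with $l\le q+1$, and the
term $\kappa r^{2q}\int\<F_A,d_A\alpha\>$.
\end{itemize}
They hold as distributions across the exceptional set of the gauge. Write them
with Euclidean partial derivatives, and differentiate the first two until they
have order $q+1$. The result is a system
\[
  {\cal P}H=\sum_{l\le q+1}D^lR_l\qquad\mbox{on }B_{1/2},
\]
where ${\cal P}$ is homogeneous of order $q+1$ with constant coefficients. Its
symbol at $\xi\ne0$ is injective. Indeed, for an element of the kernel the three
relations say that it equals $\xi^{\otimes q}\otimes v$ for a $2$-form $v$, that
$\xi\wedge v=0$, and that $i_\xi v=0$.

All the $R_l$ are $o(r^n\lambda)$ in $L^{p_1}$, where $p_1=\frac{2m}{2m-1}$. For
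the products of $H$ with $A$, with $b_{ql}$, or with the deviation of the metric,
this is H\"older's inequality. For the terms quadratic in $F_A$, it is
\eqref{quad}. The terms with $\kappa$ or the Riemann tensor are estimated by
\eqref{lam}, and carry a factor $o(1)r^{n+1}$. Let $H''$ be the convolution of
${\cal P}^*\sum D^l(1_{B_{1/2}}R_l)$ with the fundamental solution of
${\cal P}^*{\cal P}$. The Calder\'on-Zygmund inequality and interior estimates for
$H'=H-H''$ give \eqref{split}.

The same argument works on $B_1$ itself with $\lambda=C\eps$, since there the
quadratic terms are $O(\eps^2)$. So $H/\eps$ is precompact in $L^1(B_{1/4})$. It
tends to $0$ as a distribution, because $D_A^{q-1}F_A=o(\eps)$ in $L^2$. Hence
\begin{equation}\label{L1}
  \|H\|_{L^1(B_{1/4})}=o(\eps).
\end{equation}

{\bf Step 4: Conclusion.} We use a level set argument in the manner of Caffarelli
and Peral \cite{CP}. Let $U_\lambda:=\{{\cal M}(h^p)>\lambda^p\}$. If
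$\lambda\ge C_1\eps$ with $C_1$ large, all Whitney cubes of $U_\lambda$ have
diameter at most $\frac1{64}$. Suppose such a cube contains a point
$x\in B_{1/4}\setminus{\cal B}$. Then \eqref{lam} holds with $C\lambda$ in place
of $\lambda$, where $r$ is eight times the diameter. Summing \eqref{split} over
these cubes, we find a constant $C_2$ such that
\[
  \big|\{|H|>C_2\lambda\}\cap B_{1/4}\setminus{\cal B}\big|\le o(1)|U_\lambda|.
\]
Multiply by $\lambda$ and integrate over $\lambda\ge C_1\eps$. As $p<2$, the
maximal theorem gives
\[
  \int_{B_{1/4}\setminus{\cal B}}\big(|H|^2-C_1^2C_2^2\eps^2\big)_+=o(\eps^2).
\]
Together with \eqref{bad} and \eqref{L1}, this proves
$\mu(B_{1/4})=o(\eps^2)$.\qed

\section{Small energy regularity}\label{sec:reg}

From now on, the word stationary refers to $Z_n$, and $\delta=0$ in that case.

\begin{proposition}\label{decay}
There are $\tau\in(0,1)$ and $\eps_2,C>0$ such that, for $r_0$ small, every
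$\delta$-minimal or stationary connection on $B_r(x)$ with
$\Theta_A(x,r)\le\eps_2$ satisfies
\[
  \Theta_A(x,\tau r)\le\tau^{4-2/m}\,\Theta_A(x,r)+C\delta.
\]
\end{proposition}

{\bf Proof.} Consider any sequence of such connections, rescaled, with $r_i\to0$,
$\eps_i^2:=\int_{B_1}e(A_i)\to0$ and $\delta_i=o(\eps_i^2)$. Let $a$ be the limit
from Lemma~\ref{radial}(iii), and let $\alpha_i$ be the forms \eqref{alpha} for a
fixed $\psi$. By \eqref{taylor}, $E'_{A_i}(\alpha_i)=o(\eps_i)$. In the case of
$Y_n$, the term $|F|^n$ contributes $O(\eps_i^{2-2/n})=o(\eps_i)$. Dividing by
$\eps_i$ and using \eqref{bl}, we find $\Delta^qd^*da=0$ on $B_{1/2}$, for both
functionals. Thus $da$ is polyharmonic, and $|da|\le C$ on $B_{1/4}$. Since
$F_{A_i}/\eps_i\to da$ in $L^2$,
\[
  \limsup_i\eps_i^{-2}L_{A_i}(0,\rho)\le C\rho^4\qquad(0<\rho\le1).
\]
We iterate \eqref{cacc} with $\nu=\vartheta^4/2$ and obtain
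$\limsup_i\eps_i^{-2}\Theta_{A_i}(0,\vartheta^j)\le C_3\vartheta^{4j}$ for every
$j$. Here $C_3$ depends neither on $j$ nor on the sequence. Fix
$\tau=\vartheta^j$ with $C_3\tau^{2/m}<1$. If the proposition failed for this
$\tau$, the counterexamples would form a sequence as above, which is
impossible.\qed

\begin{proposition}\label{smooth}
There is $\eps>0$ with the following property. Rescale a ball of $M$ to $B_4$. Let
$A_i$ be admissible on it with $\int e(A_i)\le\eps^2$, and either stationary or
$\delta_i$-minimal with $\delta_i\to0$. Let $A$ be a limit as in
Lemma~\ref{radial}(iii).

Then after a gauge change of class $W^{1,2}$, $A$ is a regular solution of the
Euler-Lagrange equation on $B_{1/8}$, with bounds independent of the sequence.
The frames $s_i$ of Lemma~\ref{frames} can be chosen to subconverge a.e.\ to a
frame $s$. In the new gauge, $s$ is continuous on $B_{1/8}$ and has a bounded
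inverse, and $D_As\in L^{2n}$.
\end{proposition}

{\bf Proof.} Iterating Proposition~\ref{decay} gives
\begin{equation}\label{morrey}
  \limsup_i\Theta_{A_i}(y,\rho)\le C\eps^2\rho^{4-2/m}\qquad(y\in B_2,\ \rho\le1).
\end{equation}

{\bf Step 1: A Coulomb gauge for the limit.} By Kato's inequality and
\eqref{morrey},
\[
  |F_A|\le C\rho\,{\cal M}|D_AF_A|+C\eps\rho^{-1/m}\qquad\mbox{a.e.\ on }B_2
\]
for all $\rho\le1$. Optimizing $\rho$, we get $\|F_A\|_{L^p(B_2)}\le C\eps$ for
$p=2m+2$. By Lemma~\ref{radial}(ii), we may assume $\|A\|_{L^p(B_1)}\le C\eps$.
The map $(\xi,A)\mapsto d^*((e^\xi)^*A)$ is smooth from $W_0^{1,p}\times L^p$ to
$W^{-1,p}$, and its $\xi$-derivative at the origin is the Dirichlet Laplacian. By
the implicit function theorem, we may also assume $d^*A=0$ for the Euclidean
metric.

Now $dA=F_A-A\wedge A\in L^{m+1}$, so $A$ is locally in $W^{1,m+1}$ and hence
locally bounded. The difference $D_A^lF_A-D^ldA$ consists of products with at most
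$l$ derivatives of $A$ in total. By the Gagliardo-Nirenberg inequality, these are
in $L^2$ if $A\in W^{l,2}\cap L^\infty$. Induction on $l$ gives
$A\in W^{n-1,2}_{\rm loc}(B_1)$.

{\bf Step 2: The equation.} Return to the gauges in which $A_i\to A$. Apply
Lemma~\ref{frames} with $T=1$ and $V_i'\to0$. For $l<n$, the tensors
$D_{A_i}^ls_i$ are bounded in $W^{1,1}$, so they subconverge a.e.\ to $D_A^ls$.
Hence the coefficients $b_{jl}$ in \eqref{bl} converge strongly in $L^2$. In the
case of $Y_n$, we also note that $|F_{A_i}|^{n-1}$ is bounded in $L^{n/(n-1)}$ and
$d_{A_i}\alpha_i$ in $L^{2n}$. By \eqref{taylor}, $E'_{A_i}(\alpha_i)\to0$.
Therefore
\begin{equation}\label{ELs}
  E_A'(\pr(s\psi s^{\sf T}))=0\qquad\mbox{for all }\psi\in C_c^\infty(B_{1/2}).
\end{equation}
By \eqref{morrey}, the mean value over $B_\rho(y)$ of a weak limit of
$e_0(A_i)^{1/2}$ is at most $C\eps\rho^{1-n}$. So Lemma~\ref{frames}(c) shows that
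the limit of the $V_i$ is at most $C\eps<1$. Thus $s$ is also the limit of the
$\hat s_i$, and $|s|+|D_A^*D_As|\le C$.

In the Coulomb gauge, this gives a uniform H\"older bound for $s$ on $B_{1/4}$.
Since $\|\dist(s,G)\|_{L^2}\le C\eps$, the frame $s$ is uniformly close to $G$
there if $\eps$ is small. As in Step 1, $s\in W^{n-1,2}\cap L^\infty$. This space
is an algebra, and $\psi\mapsto\pr(s\psi s^{\sf T})$ is invertible on it. By
mollification, \eqref{ELs} extends to its elements with compact support. So $A$ is
a weak solution on $B_{1/4}$.

{\bf Step 3: Higher regularity.} Using $d^*A=0$, we write the equation as
\[
  {\cal L}A=\sum_{a=0}^{n-2}D^aQ_a,
\]
where ${\cal L}$ is linear and elliptic of order $2n-2$, with smooth coefficients.
Each $Q_a$ is a sum of products of $A,\ldots,D^{n-1}A$, with at most $2n-3-a$
derivatives in total. The terms from $|F_A|^{n-2}F_A$ obey the same growth bound.

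Suppose that $A\in W^{n-1,p}\cap L^\infty$ locally, for some $p\ge2$. Then
$Q_a\in L^{p_a}$ with $p_a=\frac{p(n-1)}{2n-3-a}\in(1,p]$. So locally
$A=\sum A_a$ with $A_a\in W^{2n-2-a,p_a}$. Let $\Delta_z$ be the finite difference
of order $2n-2$ with step $z$. Since $A$ is bounded, we have for $\tilde p\ge p$
\[
  \int|\Delta_zA|^{\tilde p}\le C\sum_a\int|\Delta_zA_a|^{p_a}
  \le C|z|^{p(n-1)\frac{2n-2}{2n-3}}.
\]
This implies $A\in W^{n-1,\tilde p}$ for all $\tilde p<\frac{2n-2}{2n-3}p$. By
iteration, every finite exponent is reached. From then on, each application of the
$L^p$-estimates for ${\cal L}$ gains one derivative. For $Y_n$ with $n$ odd, the
map $F\mapsto|F|^{n-2}F$ is of class $C^{n-2,1}$, and the process reaches
$W^{3n-4,p}\subset C^{3n-5}$. In all other cases, it gives $C^\infty$. All
estimates are uniform.\qed

\begin{theorem}[small energy regularity]\label{thm:eps}
Let $n\ge3$ and $m>2n$. There are $\eps_0,r_0>0$ and constants $C_j$, depending
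only on $M$, $G$ and $n$, with the following property. Let $A$ be stationary for
$Z_n$ on $B_r(x)$, $r\le r_0$, and assume
\[
  \sum_{j=0}^{n-2}r^{2j+4-m}\int_{B_r(x)}|D_A^jF_A|^2\,dx\le\eps_0.
\]
Then the bundle and the connection extend smoothly over $B_{r/2}(x)$, and
$|D_A^jF_A|\le C_jr^{-j-2}$ holds there for all $j\ge0$.
\end{theorem}

{\bf Proof.} Apply Proposition~\ref{smooth} to the constant sequence on the balls
$B_{r/2}(y)$, $y\in B_{r/2}(x)$. A gauge change $u\in W^{1,2}$ between two smooth
connection forms $A$ and $A'$ is smooth, because $du=uA'-Au$. Hence the local
gauges are compatible with each other and with the given bundle.\qed

For global statements we need one more observation.

\begin{lemma}\label{dens}
Let $A_i$ be admissible on $M$ with $\sup_iE(A_i)<\infty$. Along a subsequence,
$e(A_i)\,dx$ converges to a measure $\mu$, and $\Theta:=\limsup_i\Theta_{A_i}$ and
$L:=\limsup_iL_{A_i}$ satisfy
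\[
  L(x,r)=o(1),\qquad\Theta(x,r)\le r^{-k}\mu(\overline{B_r(x)})+o(1)=O(1)
  \qquad(r\to0)
\]
for $\HH^k$-almost every $x$.
\end{lemma}

{\bf Proof.} By Lemma~\ref{coerc}, we may assume that $\mu$ exists and that
$|D^j_{A_i}F_{A_i}|\to g_j$ in $L^2$, strongly for $j<q$ and weakly for $j=q$.
Then $|Dg_j|\le g_{j+1}$. By the density theorems \cite[2.10.19]{Fe},
$r^{-k}\mu(B_r(x))$ stays bounded and $r^{-k}\int_{B_r(x)}g_q^2\to0$ for
$\HH^k$-almost every $x$. At such points, \eqref{rec} gives
$r^{2j+4-m}\int_{B_r(x)}g_j^2\to0$ for all $j$.\qed

\begin{corollary}\label{cor:comp}
Let $A_i$ be stationary for $Z_n$ on $M$, for example smooth critical points, with
$\sup_iZ_n(A_i)<\infty$. Then there is a closed set $S$ with
$\HH^{m-2n}(S)<\infty$ such that a subsequence converges, up to bundle
isomorphisms, smoothly on compact subsets of $M\setminus S$ to a critical point.
\end{corollary}

{\bf Proof.} Let $S$ be the set of points $x$ with $\Theta(x,r)\ge\eps_0$ for all
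$r\le r_0$. By Theorem~\ref{thm:eps}, its complement is open, and there all
covariant derivatives of the curvatures are locally bounded for large $i$. The
convergence follows from Uhlenbeck's gauge theorem and the usual patching
argument, see \cite{Uh2} and \cite[Sect.~4.4.2]{DK}. By Lemma~\ref{dens},
$\limsup_{r\to0}r^{-k}\mu(B_r(x))\ge\eps_0$ at $\HH^k$-almost every point of $S$.
Hence $\HH^k(S)\le C\mu(M)/\eps_0$.\qed

\section{Existence of minimizers}

\subsection{The supercritical dimensions}\label{sec:ex}

\begin{theorem}\label{thm:ex}
Let $n\ge3$, let $M$ be a closed Riemannian manifold of dimension $m>2n$, and let
$G$ be a compact Lie group. Let $E$ be $Y_n$ or $Z_n$. Let $A_0$ be admissible on
$M$, for example a smooth connection on any principal $G$-bundle over $M$.

Then there are a closed set $S$ with $\HH^{m-2n}(S)=0$, a principal $G$-bundle
over $M\setminus S$ of the same type as $A_0$, and a regular connection $A$ on it,
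such that $e(A)\in L^1(M)$ and
\[
  E(A)=\inf\{E(A'):A'\mbox{ admissible on $M$, of the same type as }A_0\}.
\]
\end{theorem}

{\bf Proof.} Let $A_i$ be a minimizing sequence. Local modifications preserve the
type. So on each fixed small ball, $A_i$ is $\delta_i$-minimal with
$\delta_i\to0$. We pass to the subsequence from Lemma~\ref{dens}.

{\bf Step 1: The singular set.} Let $S$ be the set of points where $\Theta(x,r)$
does not tend to $0$ with $r$. By \eqref{morrey}, $S$ is closed. Let $x$ be a
point at which the conclusion of Lemma~\ref{dens} holds. Since $\Theta(x,\cdot)$
is bounded, Proposition~\ref{cacc1} gives
\[
  \Theta(x,\vartheta r)\le\tfrac12\Theta(x,r)+C(x)L(x,r).
\]
As $L(x,r)\to0$, we conclude $x\notin S$. Hence $\HH^k(S)=0$.

{\bf Step 2: The limit connection.} Cover $M\setminus S$ by countably many balls
$U_b$, each of which is the ball $B_{1/8}$ in an application of
Proposition~\ref{smooth}. Take a diagonal subsequence. The transition functions
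between the almost smooth gauges satisfy
\[
  d\phi^i_{bc}=\phi^i_{bc}A_{i,c}-A_{i,b}\phi^i_{bc}.
\]
They are bounded in $W^{1,2}$ and subconverge a.e.\ to a cocycle $\phi_{bc}$
relating the local limits. After the gauge changes of Proposition~\ref{smooth},
the local limits are regular, and by the same equation so is the cocycle. This
defines a bundle $P$ over $M\setminus S$ with a regular connection $A$. By
Lemma~\ref{radial}(iii), lower semicontinuity and a partition of unity,
$e(A)\in L^1(M)$ and $E(A)\le\lim E(A_i)$.

{\bf Step 3: The type is preserved.} We may assume that $K$ avoids $S$. Choose
finitely many $\zeta_b\in C_c^\infty(U_b)$ whose sum is $1$ on a neighborhood $U$
of $K$. The frames $s_{i,b}$ and their limits $s_b$ define continuous
homomorphisms
\[
  v_i:=\sum_b\zeta_b\,s_{i,b}\,s_b^{-1}:P\times_G\R^N\to P_i\times_G\R^N,
\]
which vanish near the singular set of $A_i$. Their covariant derivatives are
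bounded in $L^{2n}$. In the gauges on $U_c$ in which the connections converge,
\[
  v_i=\sum_b\zeta_b\,\phi^i_{cb}\,s_{i,b}\,s_b^{-1}\phi_{bc}\to1\qquad\mbox{a.e.\ on }U\cap U_c.
\]
So the gauge invariant functions $\dist(v_i,G)$ are bounded in $W^{1,2n}(U)$ and
tend to $0$ in $L^2(U)$. By Fubini's theorem, the same holds on the simplices of
$\varphi_{a_i}(K)$, for suitable small $a_i$. These have dimension $2n-1$, so the
convergence there is uniform. For large $i$, the nearest point projection of $v_i$
onto $G$ is an isomorphism from $P$ to $P_i$ over $\varphi_{a_i}(K)$. Thus $A$ has
the type of $A_0$.

If $A$ is smooth, it is a competitor, and $E(A)$ is the infimum. Otherwise $A$ is
of class $C^{3n-5}$. Approximating it by smooth connections in the fine
$C^{n-1}$-topology on $M\setminus S$ gives the same conclusion.\qed

\subsection{The size of the singular set for $Z_3$}\label{sec:three}

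Let $\sing A$ be the set of points near which an admissible connection and its
bundle have no smooth extension.

\begin{theorem}\label{thm:three}
Let $m\ge7$, and let $A$ minimize $Z_3$ among the admissible connections of its
type. Then $\sing A$ has Hausdorff dimension at most $m-7$, and it is finite if
$m=7$.

For $G=O(6)$ and $M=\R P^m$ with any metric, there is a type for which every
minimizer has $\HH^{m-7}(\sing A)>0$.
\end{theorem}

The argument is modelled on the case of biharmonic maps, where the monotonicity
formula is due to Chang, Wang and Yang \cite{CWY}, and the dimension reduction to
Scheven \cite{Sch}.

{\bf Proof.} {\bf Step 1: Uniform bounds.} Here $k=m-6$, and $A$ is stationary. We
write $F=F_A$ and $D=D_A$, and use full tensor norms. First consider $\int|DF|^2$
for the Euclidean metric. Its derivative along the flow of $X$ is
\begin{align*}
  \int\Big(&-|DF|^2\Div X+2\partial_iX^j\<D_iF,D_jF\>\\
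  &+4\partial_aX^c\<D_iF_{ab},D_iF_{cb}\>+4\partial_i\partial_aX^c\<D_iF_{ab},F_{cb}\>\Big).
\end{align*}
Take $X=\phi(\rho)x$ with $\rho=|x|$. Since $X$ is a gradient, the last term
integrates to $-2\int\partial_a\partial_c(\Div X)\<F_{ab},F_{cb}\>$. Let
$v_b:=x^aF_{ab}$. Then
\begin{equation}\label{vid}
  x^aD_iF_{ab}=D_iv_b-F_{ib},\qquad x^iD_iF=d_Av-2F,
\end{equation}
the latter by Bianchi's identity. In particular,
$\<d_Av,F\>=\frac12x^i\partial_i|F|^2+2|F|^2$. Put $\beta:=-\phi'/\rho$ and
$\beta_1:=\rho\beta'+(m-4)\beta$, so that
$\partial_a\Div X=-(6\beta+\beta_1)x_a$. Inserting \eqref{vid} and integrating by
parts, we find that the negative of the derivative is
\[
  \int\Big((k\phi+\rho\phi')|DF|^2+\beta(2|d_Av|^2+4|Dv|^2)+4\beta_1|F|^2
  -\frac2\rho(6\beta+\beta_1)'\,|v|^2\Big).
\]
For $\phi=(r^2+\rho^2)^{-k/2}$, we have
\[
  \beta=\frac k{(r^2+\rho^2)^{k/2+1}},\qquad k\phi+\rho\phi'=r^2\beta,\qquad
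  \beta_1=\frac{k(k+2)r^2}{(r^2+\rho^2)^{k/2+2}}.
\]
So every term is nonnegative.

On $M$, we use this field in normal coordinates at $x$, cut off at the radius
$r_0$. The cutoff contributes at most $C(r_0)\int_Me_0(A)$. The metric and the
term $|F|^2$ of $Z_3$ contribute at most
\[
  C\int_{B_{r_0}(x)}\phi\,(\rho^2|DF|^2+|F|^2)\le Cr_0^2\sup_{r\le t\le r_0}\Theta_A(x,t).
\]
For $r_0$ small, this can be absorbed after taking the supremum over
$r\in[r',r_0]$. Letting $r'\to0$, we obtain a constant $\Lambda$ such that
\begin{equation}\label{unif}
  \sup_{r\le r_0}\Theta_A(x,r)+\int_{B_{r_0/2}(x)}\rho^{4-m}|i_{\partial_\rho}F|^2\le\Lambda
  \qquad\mbox{for all }x\in M.
\end{equation}

{\bf Step 2: Dimension reduction.} Apply Proposition~\ref{cacc1} with
$\nu\Lambda\le\eps_0/2$, and then Theorem~\ref{thm:eps}. This gives $\eps_3>0$
such that $L_A(x,r)\ge\eps_3$ for all $x\in\sing A$ and $r\le r_0$.

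By \eqref{unif} and Lemma~\ref{radial}(iii), any sequence of rescalings of $A$
with radii tending to $0$ subconverges, on each ball of $\R^m$, to a weak
connection $A'$. The class of these limits is closed under further blow-ups. Let
\[
  S(A'):=\{y:L_{A'}(y,r)\ge\eps_3\mbox{ for all }r>0\}.
\]
Since the curvatures converge strongly in $L^2$, this set contains all limits of
rescaled singular points, and the same holds for further blow-ups. As in
Lemma~\ref{dens}, it is $\HH^{m-6}$-null. The integral bound in \eqref{unif}
passes to $A'$, for every center. Hence every blow-up of $A$ or $A'$ at a fixed
point has $v=0$. By \eqref{vid}, its function $|F|$ is homogeneous of degree $-2$.

Now Federer's argument \cite[App.~A]{Si} applies. Suppose $\HH^t(\sing A)>0$ for
some $t>m-7$. Repeated blow-ups at density points produce a limit $A'$ with
$0\in S(A')$, for which $|F_{A'}|$ is invariant along a subspace of dimension
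$m-6$. That subspace lies in $S(A')$, a contradiction. If $m=7$, an accumulation
point of $\sing A$ would produce a ray in some $S(A')$, which is also impossible.

{\bf Step 3: The example.} Let $W$ be the sum of seven copies of the nontrivial
line bundle over $\R P^m$. Seven homogeneous coordinates form a section that
vanishes transversally along $\R P^{m-7}$. Its orthogonal complement, with the
projected connection $A_0$, satisfies
$|D_{A_0}^jF_{A_0}|\le C\dist(\cdot,\R P^{m-7})^{-j-2}$. So $A_0$ is an admissible
$O(6)$-connection.

Let $A$ be of the same type, and suppose $\HH^{m-7}(\sing A)=0$. By
Lemma~\ref{generic}, a small deformation of $\R P^7$ avoids $\sing A$. Over it,
$A$ lives on a bundle of rank six with the same Stiefel-Whitney classes $w_1$,
$w_2$, $w_4$ as $W$. Wu's formulae
\[
  w_6=Sq^2w_4+w_2w_4,\qquad w_7=Sq^1w_6+w_1w_6
\]
show that it also has the same class $w_7$. But $w_7(W)\ne0$ on $\R P^7$, which is
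impossible for a bundle of rank six.\qed

\begin{thebibliography}{CWY}
\bibitem[AH]{AH} D. R. Adams, L. I. Hedberg: Function spaces and potential
theory. Springer, 1996.
\bibitem[AP]{AP} G. Angelsberg, D. Pumberger: A regularity result for
polyharmonic maps with higher integrability. Ann. Global Anal. Geom. 35 (2009),
63--81.
\bibitem[BL]{BL} H. Brezis, Y. Li: Topology and Sobolev spaces. J. Funct. Anal.
183 (2001), 321--369.
\bibitem[BPS]{BPS} P. Bousquet, A. Ponce, J. Van Schaftingen: Strong density for
higher order Sobolev spaces into compact manifolds. J. Eur. Math. Soc. 17 (2015),
763--817.
\bibitem[CP]{CP} L. Caffarelli, I. Peral: On $W^{1,p}$ estimates for elliptic
equations in divergence form. Comm. Pure Appl. Math. 51 (1998), 1--21.
\bibitem[CR]{CR} R. Caniato, T. Rivi\`ere: Coulomb gauges and regularity for
stationary weak Yang-Mills connections in supercritical dimension.
arXiv:2411.19910.
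\bibitem[CWY]{CWY} S.-Y. A. Chang, L. Wang, P. Yang: A regularity theory of
biharmonic maps. Comm. Pure Appl. Math. 52 (1999), 1113--1137.
\bibitem[DK]{DK} S. Donaldson, P. Kronheimer: The geometry of four-manifolds.
Oxford University Press, 1990.
\bibitem[Fe]{Fe} H. Federer: Geometric measure theory. Springer, 1969.
\bibitem[Ga]{Ga} A. Gastel: Partial regularity of polyharmonic maps to targets of
sufficiently simple topology. Z. Anal. Anwend. 35 (2016), 397--410.
\bibitem[GS]{GS} A. Gastel, C. Scheven: Minimizers of higher order gauge
invariant functionals. arXiv preprint, 2015.
\bibitem[HSU]{HSU} H. Hess, R. Schrader, D. Uhlenbrock: Domination of semigroups
and generalization of Kato's inequality. Duke Math. J. 44 (1977), 893--904.
\bibitem[Ke]{Ke} C. Kelleher: Higher order Yang-Mills flow. Calc. Var. Partial
Differential Equations 58 (2019).
\bibitem[Lu]{Lu} S. Luckhaus: Partial H\"older continuity for minima of certain
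energies among maps into a Riemannian manifold. Indiana Univ. Math. J. 37 (1988),
349--367.
\bibitem[MR]{MR} Y. Meyer, T. Rivi\`ere: A partial regularity result for a class
of stationary Yang-Mills fields in high dimension. Rev. Mat. Iberoamericana 19
(2003), 195--219.
\bibitem[Na]{Na} H. Nakajima: Compactness of the moduli space of Yang-Mills
connections in higher dimensions. J. Math. Soc. Japan 40 (1988), 383--392.
\bibitem[PR1]{PR1} M. Petrache, T. Rivi\`ere: The resolution of the Yang-Mills
Plateau problem in super-critical dimensions. Adv. Math. 316 (2017), 469--540.
\bibitem[PR2]{PR2} M. Petrache, T. Rivi\`ere: The space of weak connections in
high dimensions. arXiv:1812.04432.
\bibitem[Pr]{Pr} P. Price: A monotonicity formula for Yang-Mills fields.
Manuscripta Math. 43 (1983), 131--166.
\bibitem[Sch]{Sch} C. Scheven: Dimension reduction for the singular set of
biharmonic maps. Adv. Calc. Var. 1 (2008), 53--91.
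\bibitem[Se]{Se} S. Sedlacek: A direct method for minimizing the Yang-Mills
functional over 4-manifolds. Comm. Math. Phys. 86 (1982), 515--527.
\bibitem[Si]{Si} L. Simon: Lectures on geometric measure theory. Australian
National University, 1983.
\bibitem[St]{St} E. M. Stein: Harmonic analysis. Princeton University Press, 1993.
\bibitem[Ti]{Ti} G. Tian: Gauge theory and calibrated geometry, I. Ann. of Math.
151 (2000), 193--268.
\bibitem[TT]{TT} T. Tao, G. Tian: A singularity removal theorem for Yang-Mills
fields in higher dimensions. J. Amer. Math. Soc. 17 (2004), 557--593.
\bibitem[Uh1]{Uh1} K. Uhlenbeck: Removable singularities in Yang-Mills fields.
Comm. Math. Phys. 83 (1982), 11--29.
\bibitem[Uh2]{Uh2} K. Uhlenbeck: Connections with $L^p$ bounds on curvature.
Comm. Math. Phys. 83 (1982), 31--42.
\bibitem[Wh]{Wh} B. White: Homotopy classes in Sobolev spaces and the existence
of energy minimizing maps. Acta Math. 160 (1988), 1--17.
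\end{thebibliography}

\end{document}
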